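\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the classification of generic Nambu structures]
{A short proof of the classification of generic multi-vector fields of top degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'inez Torres classified the generic multi-vector fields of top degree on a
closed oriented manifold by their oriented zero locus, their modular periods and
their regularized volume. We give a short, self-contained proof. One integration
by parts shows both that the regularized volume is well defined and that it is the
last obstruction to solving Moser's equation. No normal form, tubular
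neighborhood or $b$-geometry is used.
\end{abstract}

\maketitle

\section{Introduction}

Radko's classification of generic Poisson structures on closed oriented surfaces
\cite{Ra} was carried over to all dimensions by Mart\'inez Torres \cite{MT}. In
dimension $n$ the objects are the \emph{Nambu structures of top degree}, that is,
the $n$-vector fields $\Lambda$, and \emph{generic} means transverse to the zero
section. Such a $\Lambda$ vanishes on a hypersurface $\HH$ and induces a volume
form on it. The volumes of the components of $\HH$ are the \emph{modular periods}.
Away from $\HH$ there is a dual $n$-form $\Lambda^{-1}$, and the principal value of
its integral is the \emph{regularized Liouville volume}.

The purpose of this note is to give a simpler proof of the main result of \cite{MT}.

\begin{theorem}[\cite{MT}]\label{thm:intro}
Two generic Nambu structures of top degree on closed connected oriented manifolds
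are related by an orientation preserving diffeomorphism if and only if they have
the same regularized Liouville volume and some orientation preserving
diffeomorphism of the manifolds matches their oriented zero loci and their modular
periods.
\end{theorem}

We prove the precise form, Theorem \ref{thm:main} below, which prescribes the
isotopy class and allows the orientation to be reversed. We also prove that the
invariants are well defined.

The original proof linearizes $\Lambda$ in collars of $\HH$, uses the linear model
and an estimate to define the regularized volume, and then adjusts the volumes of
the components of the complement one at a time along a spanning tree. The shortest
proof we know in the literature is that of M\u{a}rcu\c{t} and Osorno Torres
\cite[\S2]{MO}, which extends the treatment of surfaces by Guillemin, Miranda and
Pires \cite{GMP}; see \cite{Sc,MP} for zeros of higher order. It uses the
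$b$-tangent bundle and its de Rham complex, the Mazzeo--Melrose decomposition of
$b$-cohomology \cite{Me} (obtained from a tubular neighborhood and an adapted
distance function), a further lemma relating that decomposition to the regularized
volume, and the $b$-version of Moser's lemma \cite{NT}.

From \cite{GMP,MO} we keep the plan of applying Moser's method \cite{Mos} to the
segment between the dual forms, with a primitive made of one piece from $\HH$ and
one from the ambient manifold. The tools just listed become unnecessary, for two
reasons.
\begin{enumerate}
\item[(a)] If $h$ is a defining function of $\HH$ and $\alpha,\theta$ are smooth
forms, the principal value of the integral of $\frac{dh}{h}\wedge\alpha+\theta$ is
\[ \int\theta-\int\log|h|\,d\alpha. \]
This one formula gives the existence of the regularized volume, its independence
of $h$, and the exactness that Moser's method needs. It holds for every $\alpha$,
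so forms on $\HH$ may be extended arbitrarily and no splitting has to be built.
\item[(b]\hspace{-\labelsep}) Moser's equation can be read as an equation for the
multi-vector fields, which are smooth everywhere. It is then enough to check it
off $\HH$, and the flow preserves $\HH$ automatically.
\end{enumerate}
The formula in (a) is a global form of the classical identity
$\mathrm{p.v.}\,\frac1x=(\log|x|)'$ between distributions; for general theories of
regularized integrals see \cite{FK,DPP}. Lemma \ref{lem:res} is the
Poincar\'e--Leray residue, as used in \cite{GMP,Sc}.

In Section 2 we fix notation and recall the modular periods. In Section 3 we prove
the formula in (a), and in Section 4 the classification. Section 5 contains
comments on the statement, which the proof does not use.

\section{Generic Nambu structures and their modular periods}

Throughout, $M$ is a closed connected oriented manifold of dimension $n$. (For
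$n=1$, forms of degree $-1$ are zero.) Let $\Lambda\in\mathfrak{X}^n(M)$ be
generic, let $\HH=\bigcup_{i\in I}H^i$ be its zero locus, written as the union of
its components, and let $j\colon\HH\hookrightarrow M$ be the inclusion. A
\emph{defining function} is an $h\in C^\infty(M)$ which has $0$ as a regular value
and $h^{-1}(0)=\HH$. Pairing $\Lambda$ with a volume form gives one.

Besides Stokes' theorem and flows of vector fields, we use two textbook facts.
\begin{enumerate}
\item[(A)] (Hadamard's lemma.) A smooth function or form which vanishes at every
point of $\HH$ is $h$ times a smooth one.
\item[(B)] (\cite[\S5]{BT}.) On a closed connected oriented manifold, a form of top
degree with zero integral is exact.
\end{enumerate}
By (A), the quotient of two defining functions is smooth and nowhere zero on $M$.
Hence
\begin{equation}\label{eq:change}
\frac{dh'}{h'}=\frac{dh}{h}+du,\qquad u=\log|h'/h|\in C^\infty(M).
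\end{equation}
We say that an $n$-form $\omega$ on $M\smallsetminus\HH$ \emph{has a simple pole} if
$h\omega$ extends smoothly to $M$. The form $\Lambda^{-1}$, defined by
$\langle\Lambda^{-1},\Lambda\rangle=1$, has a simple pole, and $h\Lambda^{-1}$ is a
volume form on $M$.

\begin{lemma}\label{lem:res}
If $\omega$ has a simple pole, there is a unique $(n-1)$-form $\Res\omega$ on $\HH$
such that, for every defining function $h$ and every $\alpha\in\Omega^{n-1}(M)$,
\[ \omega-\frac{dh}{h}\wedge\alpha\ \text{ extends smoothly to $M$}
   \quad\Longleftrightarrow\quad j^*\alpha=\Res\omega. \]
\end{lemma}

\begin{proof}
By \eqref{eq:change} the left-hand condition does not depend on $h$. Fix $h$ and a
vector field $Y$ on $M$ with $Yh=1$ along $\HH$. By (A), the condition says that the
$n$-form $h\omega-dh\wedge\alpha$ vanishes at the points of $\HH$. As $Y$ is
transverse to $\HH$, this means that
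\[ 0=j^*i_Y(h\omega-dh\wedge\alpha)=j^*i_Y(h\omega)-j^*\alpha. \]
So $\Res\omega=j^*i_Y(h\omega)$ works. It is unique because $\alpha=i_Y(h\omega)$
satisfies the condition.
\end{proof}

The formula $\Res\omega=j^*i_Y(h\omega)$ shows that $\Res$ is $C^\infty(M)$-linear
and that $\Res\Lambda^{-1}$ is a volume form on $\HH$.

\begin{definition}[\cite{MT}]
The \textbf{modular form} of $\Lambda$ is $(-1)^{n-1}\Res\Lambda^{-1}$. It orients
$\HH$, and its integral $T_\Lambda^{H^i}>0$ over $H^i$ is the \textbf{modular
period} of $H^i$.
\end{definition}

Since Lemma \ref{lem:res} involves no choices, diffeomorphisms carry modular forms
to modular forms, and periods to periods.

\section{The regularized Liouville volume}

By Lemma \ref{lem:res}, any $n$-form with a simple pole can be written as
\[ \omega=\frac{dh}{h}\wedge\alpha+\theta,\qquad
   \alpha\in\Omega^{n-1}(M),\quad\theta\in\Omega^n(M). \]

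\begin{lemma}\label{lem:vol}
The limit $V(\omega)=\lim_{\delta\to0^+}\int_{|h|\geq\delta}\omega$ exists and does
not depend on $h$. For any decomposition of $\omega$ as above,
\begin{equation}\label{eq:vol}
V(\omega)=\int_M\theta-\int_M\log|h|\,d\alpha.
\end{equation}
\end{lemma}

\begin{proof}
For small $\delta$, the set $\{|h|\geq\delta\}$ is a compact manifold with
boundary, and $\log(|h|/\delta)\,\alpha$ vanishes on its boundary. Stokes' theorem
and $\int_Md\alpha=0$ give
\[ \int_{|h|\geq\delta}\frac{dh}{h}\wedge\alpha
   =-\int_{|h|\geq\delta}\log(|h|/\delta)\,d\alpha
   =-\int_M\log\max(|h|,\delta)\,d\alpha. \]
The function $\log|h|$ is integrable, because $h$ is a coordinate near each point
of $\HH$. So \eqref{eq:vol} follows by dominated convergence. By
\eqref{eq:change}, passing to $h'$ replaces $\log|h|$ by $\log|h|+u$ and $\theta$
by $\theta-du\wedge\alpha$. This changes the right side of \eqref{eq:vol} by
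$-\int_Md(u\alpha)=0$.
\end{proof}

\begin{definition}[\cite{Ra,MT}]
The \textbf{regularized Liouville volume} of $\Lambda$ is
$V_\Lambda=V(\Lambda^{-1})$.
\end{definition}

Clearly $V$ is linear. Since it does not depend on $h$, a diffeomorphism preserves
$V_\Lambda$ or changes its sign, according as it preserves or reverses orientation.

\section{Global classification of Nambu structures}

Theorem \ref{thm:intro} follows from the invariance just established and the case
$\varepsilon=1$ of the next statement, which is \cite[Theorem 2]{MT}. Isotopies are
through diffeomorphisms of pairs; see Remark \ref{rem:isotopy}.

\begin{theorem}\label{thm:main}
Let $\Lambda_0$ and $\Lambda_1$ be generic Nambu structures of top degree on closed
connected oriented manifolds $M_0$ and $M_1$, with zero loci $\HH_0$ and $\HH_1$.
Let $\psi\colon(M_0,\HH_0)\to(M_1,\HH_1)$ be a diffeomorphism which preserves the
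induced orientations of the zero loci. Put $\varepsilon=1$ if $\psi$ preserves the
orientations of the manifolds, and $\varepsilon=-1$ otherwise. Then $\psi$ is
isotopic to a diffeomorphism carrying $\Lambda_0$ to $\Lambda_1$ if and only if
\begin{enumerate}
\item[(i)] $T_{\Lambda_0}^{H}=T_{\Lambda_1}^{\psi(H)}$ for every component $H$ of
$\HH_0$, and
\item[(ii)] $V_{\Lambda_0}=\varepsilon V_{\Lambda_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\Lambda_1$ by $\psi^*\Lambda_1$, we may assume that both structures are
on $M$, with the same oriented zero locus $\HH$, and that $\psi=\mathrm{id}$ and
$\varepsilon=1$. A diffeomorphism of $(M,\HH)$ isotopic to the identity preserves
each $H^i$ and the orientation of $M$, so (i) and (ii) are necessary. Conversely,
assume that they hold. Fix a defining function $h$ and put $\omega_0=\Lambda_0^{-1}$,
$\omega_1=\Lambda_1^{-1}$.

\smallskip
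\emph{The primitive.} By (i), $\Res(\omega_1-\omega_0)$ has zero integral on each
$H^i$. By (B) it has a primitive on $\HH$, which we extend in any way to a form
$\beta\in\Omega^{n-2}(M)$. Lemma \ref{lem:res} gives
\[ \omega_1-\omega_0=\frac{dh}{h}\wedge d\beta+\theta,\qquad\theta\in\Omega^n(M). \]
By \eqref{eq:vol} with $\alpha=d\beta$, and by (ii), we have
$\int_M\theta=V_{\Lambda_1}-V_{\Lambda_0}=0$. So $\theta=d\gamma$ by (B), and
\[ \omega_1-\omega_0=d\sigma,\qquad\sigma=\gamma-\frac{dh}{h}\wedge\beta. \]
Note that $h\sigma$ is smooth on $M$.

\smallskip
\emph{The isotopy.} Since $h\omega_0$ and $h\omega_1$ are volume forms on $M$, we
have $\omega_1=f\omega_0$ with $f\in C^\infty(M)$ nowhere zero, hence of constant
sign. The sign is positive: if $\HH\neq\emptyset$, because $\Res\omega_0$ and
$\Res\omega_1=f\Res\omega_0$ orient $\HH$ in the same way; if $\HH=\emptyset$,
because $\int_M\omega_0=\int_M\omega_1$. For $t\in[0,1]$ put
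\[ \omega_t=(1-t)\omega_0+t\omega_1,\qquad
   \Lambda_t=\omega_t^{-1}=\frac{\Lambda_0}{1-t+tf}. \]
Then $\Lambda_t$ is smooth on $M$ and $h\omega_t$ is a volume form on $M$. So the
equation $i_{X_t}(h\omega_t)=-h\sigma$ defines a smooth time-dependent vector field
$X_t$ on $M$. On $M\smallsetminus\HH$,
\[ (\partial_t+\Lie_{X_t})\,\omega_t=d\sigma-d\sigma=0. \]
Differentiating $\langle\omega_t,\Lambda_t\rangle=1$, we get
$(\partial_t+\Lie_{X_t})\Lambda_t=0$ on $M\smallsetminus\HH$, and therefore on $M$
by continuity. Hence the flow $\varphi_t$ of $X_t$ satisfies
$\varphi_t^*\Lambda_t=\Lambda_0$ for all $t\in[0,1]$. Every $\Lambda_t$ has zero
locus $\HH$, so $\varphi_t$ is an isotopy of the pair $(M,\HH)$, and $\varphi_1$
carries $\Lambda_0$ to $\Lambda_1$.
\end{proof}

\section{Some comments on the statement}

\begin{remark}\label{rem:isotopy}
The statement in \cite{MT} does not specify that the isotopy respects the zero
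loci. For sufficiency, this reading gives the stronger conclusion. For necessity,
it cannot simply be dropped. On $(\mathbb{R}/2\pi\mathbb{Z})^n$ take
\[ \Lambda_0=\Lambda_1=(2+\cos x_1)\sin(2x_1)\,
   \partial_{x_1}\wedge\dots\wedge\partial_{x_n}, \]
and let $\psi$ be the translation by $\pi$ in $x_1$. It preserves the oriented zero
locus, and as a diffeomorphism of the torus it is isotopic to the identity, which
is an automorphism. Yet it exchanges the components $x_1=0$ and $x_1=\pi$, whose
periods are $(2\pi)^{n-1}/6$ and $(2\pi)^{n-1}/2$.
\end{remark}

\begin{remark}
Connectedness of $M$ is implicit in \cite{MT}. On a disconnected manifold,
Theorem \ref{thm:main} applies to each component, and there is one regularized
volume per component.
\end{remark}

\begin{remark}
If $\HH\neq\emptyset$, all values of the invariants occur. Multiplying
$\Lambda^{-1}$ by a positive function equal to $c_i$ on $H^i$ multiplies the $i$-th
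period by $c_i$. Multiplying it by $1+b$, with $b\geq0$ supported off $\HH$, keeps
the periods and adds $\int_Mb\,\Lambda^{-1}$ to $V_\Lambda$. This can be any real
number, since $\Lambda^{-1}$ takes both signs. So the generic structures inducing
the given oriented zero locus, up to isotopy of $(M,\HH)$, are parametrized by
$\mathbb{R}_{>0}^{\#I}\times\mathbb{R}$.
\end{remark}

\end{document}
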